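\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{te}{Theorem}[section]
\newtheorem{lemma}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}
\newtheorem{corollary}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[te]{Definition}
\newtheorem{fact}[te]{Fact}
\newtheorem{note}[te]{Note}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Fol}{\operatorname{Fol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}

\begin{document}

\begin{center}
{\Large\bf Generic holomorphic foliations on Stein manifolds:\\[2pt]
a short proof of Firsova's theorems.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Firsova proved that the leaves of a generic $1$-dimensional singular
holomorphic foliation of a Stein manifold are topological discs, apart from
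at most countably many cylinders, and that such a foliation is complex
Kupka--Smale. We give a simpler proof of both results. The first one is
reduced to Sard's theorem and a comparison of the numbers of vertices and
edges of a graph.
\end{abstract}

\section{Introduction}

A holomorphic differential equation
$$\dot x=v(x),\qquad x\in\C^n,$$
divides the complement of its equilibria into Riemann surfaces. Which surfaces
occur for a typical equation? For polynomial fields of a given degree this is
Anosov's problem, see \cite{DS}. For entire fields, and for foliations of any
Stein manifold, the answer was found by Firsova \cite{F13}.

Throughout, $X$ is a connected Stein manifold of dimension $n\ge2$. A
\emph{foliation} of $X$ is given locally by holomorphic vector fields whose
zero sets have codimension at least $2$. The space $\Fol(X)$ of foliations
carries the topology of uniform convergence on nonsingular compact sets
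(Appendix \ref{topology}). A property is \emph{generic} if it holds on a
countable intersection of open dense sets. The purpose of this paper is a new
proof of the following theorem and of its two companions below.

\begin{te}[\cite{F13}]\label{main1}
Every leaf of a generic foliation of $X$ is contractible or is a topological
cylinder, and at most countably many leaves are cylinders.
\end{te}

\begin{te}[\cite{F13}]\label{main2}
A generic foliation of $X$ is complex Kupka--Smale.
\end{te}

\begin{df}[\cite{C04,F13}]\label{KS}
A foliation is \emph{complex Kupka--Smale} if
\begin{enumerate}
\item its singular points are hyperbolic;
\item its complex cycles are hyperbolic;
\item strongly invariant manifolds of distinct singular points are
transversal;
\item the stable and unstable manifolds of cycles are transversal to one
another and to the strongly invariant manifolds.
\end{enumerate}
\end{df}

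These notions are recalled in Appendix \ref{foliations}. Condition 4 needs a
proviso. For instance, when $n=2$ a separatrix is at once a strongly invariant
manifold and an invariant manifold of the cycle that it carries, and it is not
transversal to itself. We therefore assign the cycle around a separatrix to
its singular point, and we disregard the tangencies that are already present
between the \emph{local} manifolds of one singular point or one cycle. Theorem
\ref{local} shows that generically there are no other tangencies. It also gives
the third result.

\begin{te}[\cite{F13}]\label{main3}
For a generic foliation of $X$, two strongly invariant manifolds of the same
singular point $a$ are transversal, provided that the corresponding local
manifolds meet only at $a$.
\end{te}

Theorems \ref{main1} and \ref{main2} were first proved for $X=\C^2$ in
\cite{F06}, by differentiating holonomy with respect to a perturbation.
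Golenishcheva-Kutuzova \cite{GK} showed that in this case there are infinitely
many cylinders. Chaperon \cite{C04} obtained property 1, and property 3 for
$\C^n$. The only proof that we know for all Stein manifolds is that of
\cite{F13}; our comparisons refer to its arXiv version. It distinguishes nine
types of degenerate objects. Each is destroyed by regluing a neighborhood and
projecting the result back to $X$ by means of Siu's Stein neighborhood theorem.
The proof also uses a boundary uniqueness theorem for analytic sets, an
induction on the dimension and multiplicity of fixed point sets, and a version
of the Landis--Petrovskii countability lemma \cite{LP}. None of these is needed
below.

We do keep the general plan of \cite{F06,F13}: control holomorphic hulls by the
theorem of Wermer and Stolzenberg \cite{We,St}, approximate local perturbations
by global ones, and reduce to countably many conditions. The variation of
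holonomy is taken over from \cite{F06}. Gaussians patched by a Cousin problem
are a standard device of approximation on totally real sets, see
\cite[\S6.1]{FFW}. Parametric transversality, with a perturbation concentrated
near one point of a connecting orbit, is the usual route to Kupka--Smale
theorems; for holomorphic automorphisms see Buzzard \cite{Bu} and
Arosio--L\'arusson \cite{AL}.

\subsection{Outline of the article.}

Let $\G$ be a connected graph on a leaf, with $V$ vertices and $E$ edges. Put a
transversal section at each vertex. The graph survives on a leaf of a nearby
foliation when one can choose a point on each section so that the holonomy
along every edge matches the chosen points. This is a system of $(n-1)E$
equations in $(n-1)V$ unknowns. Suppose that the equations can be perturbed
independently. Then by Sard's theorem there are generically no solutions if
$E>V$, and only isolated solutions if $E=V$. The first statement excludes
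leaves with two independent cycles. The second shows that leaves with one cycle
are countable in number.

It remains to obtain independence. In Section \ref{sec:local} we construct a
holomorphic substitute for a bump function on any edge to which the hull of
$\G$ is not attached. In Section \ref{sec:hull} we choose $\G$ so that all its
edges are of this kind, except for small circles on separatrices. These circles
are hyperbolic and need no perturbation. Section \ref{sec:sim} carries out the
count. Subsections \ref{sub:arc}, \ref{sub:cycles} and \ref{sub:manifolds}
serve only for Theorems \ref{main2} and \ref{main3}. Background material is
collected in the Appendix.

\section{Local perturbations.}\label{sec:local}

We write $\Sigma(\F)$ for the singular set of $\F$, and $h(K)$ for the
$\mathcal O(X)$-hull of a compact set $K$. We call $K$ \emph{convex} if
$h(K)=K$. An \emph{arc} is a compact embedded arc on a leaf, real-analytic up
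to its ends. A \emph{graph} is a finite union of arcs.

\subsection{Variation of holonomy.}

Let $\A$ be the vector space of holomorphic endomorphisms of the bundle $TX$.
For $A\in\A$ let $\F_A$ be the foliation generated by the fields $e^Av$, where
$v$ runs over the local generators of $\F$. It has the same singular set as
$\F$ and depends continuously on $(A,\F)$. Thus a single space of parameters
serves for all foliations. If a quantity $Q$ depends on the foliation, its
\emph{variation} is
$$\delta_AQ=\frac{d}{d\eps}\Big|_{\eps=0}Q(\F_{\eps A}).$$

The holonomy $\D_\alpha$ along a leafwise path $\alpha$, between fixed
transversal sections, is defined for all foliations close to $\F$. It is
continuous in the foliation and holomorphic in $A$. In a flow-box with
coordinates $(z,t)\in\C^{n-1}\times\C$ and plaques $z=\mathrm{const}$, the
leaves of $\F_{\eps A}$ satisfy $dz/dt=\eps\,dz(A\partial_t)+O(\eps^2)$. So the
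holonomy $\D$ from $\{t=t_0\}$ to $\{t=t_1\}$ has variation
\begin{equation}\label{variation}
\delta_A\D(z)=\int_{t_0}^{t_1}dz(A\partial_t)(z,t)\,dt .
\end{equation}
In particular, if $A_k\to0$ uniformly near a path $\alpha$, then
$\delta_{A_k}\D_\alpha\to0$ uniformly near its initial point.

\subsection{Local Perturbation Lemma.}

\begin{df}
A point $p$ of a compact set $Y$ is \emph{free} if it is an interior point of
an arc with which $Y$ coincides near $p$.
\end{df}

\begin{lemma}\label{bump}
Let $p$ be a free point of a convex set $Y$. Let $\alpha\subset Y$ be a
leafwise path that crosses $p$ once and meets it at no other time. There is a
sequence $A_k\in\A$ such that
\begin{enumerate}
\item $A_k\to0$ uniformly near each point of $Y\setminus\{p\}$;
\item the $1$-jet of $\delta_{A_k}\D_\alpha$ at the initial point of $\alpha$
tends to an arbitrarily prescribed value.
\end{enumerate}
\end{lemma}

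\begin{proof}
Choose flow-box coordinates centered at $p$ in which $Y$ is the real $t$-axis.
For small $r>0$ put
$$\Pi=\{|z|<r,\ |\operatorname{Re}t|<3r,\ |\operatorname{Im}t|<r\},\qquad
\Pi'=\overline\Pi\cap\{|\operatorname{Re}t|\le2r\}.$$
The open set $\Pi\cup(X\setminus\Pi')$ contains $Y$, so it contains a Stein
neighborhood $\Omega$ of $Y$ (Fact \ref{stein}). Put $\Omega_1=\Omega\cap\Pi$
and $\Omega_2=\Omega\setminus\Pi'$. Given an affine map
$\xi:\C^{n-1}\to\C^{n-1}$, consider on $\Pi$ the endomorphisms
$$g_k=\sqrt{k/\pi}\;e^{-kt^2}\,\bigl(\xi(z)\,\partial_z\bigr)\otimes dt .$$
On $\Omega_1\cap\Omega_2$ we have $\operatorname{Re}t^2>3r^2$, so $g_k\to0$
uniformly there.

By Cartan's Theorem B, every holomorphic endomorphism over
$\Omega_1\cap\Omega_2$ is a difference $b_2-b_1$, with $b_i$ holomorphic over
$\Omega_i$. By the open mapping theorem we can write $g_k=b_{2,k}-b_{1,k}$ with
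$b_{i,k}\to0$ locally uniformly. Then $g_k+b_{1,k}$ and $b_{2,k}$ glue to an
endomorphism over $\Omega$. Approximate it within $1/k$, on a fixed compact
neighborhood of $Y$, by $A_k\in\A$.

Property 1 holds because $g_k\to0$ near the points where $t$ is real and
nonzero. By (\ref{variation}), the variation of the holonomy from $\{t=-r\}$ to
$\{t=r\}$ is
$$\xi(z)\int_{-r}^{r}\sqrt{k/\pi}\;e^{-kt^2}dt+o(1)\longrightarrow\xi(z),$$
uniformly near $z=0$. Along the rest of $\alpha$ the variation tends to zero.
Holonomy maps are locally invertible and $\xi$ has an arbitrary $1$-jet, so the
chain rule gives property 2.
\end{proof}

\section{Holomorphic hulls.}\label{sec:hull}

In this section $\F$ has isolated singular points. By a \emph{curve} we mean an
analytic set of pure dimension one.

\subsection{The hull of a graph.}

\begin{te}[Stolzenberg \cite{St}]\label{stolz}
Let $B\subset X$ be convex, possibly empty, and let $K$ be a finite union of
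compact smooth real curves. Then $h(B\cup K)\setminus(B\cup K)$ is a curve in
$X\setminus(B\cup K)$, possibly empty.
\end{te}

The theorem is stated in \cite{St} for $\C^N$. It passes to $X$ because a
proper holomorphic embedding $X\subset\C^N$ preserves hulls.

\begin{lemma}\label{hull}
Let $B$ be convex, let $\G$ be a graph, and put $Y=h(B\cup\G)$. The curve
$H=Y\setminus(B\cup\G)$ is tangent to $\F$. Near a point $p\in\G\setminus B$ it
is a union of components of $P\setminus\G$, where $P$ is a plaque through $p$.
\end{lemma}

\begin{proof}
Thicken $\G$, inside the leaves that it meets, to a compact smoothly bounded
surface $S$ with $\G\cap\partial S=\emptyset$. By the maximum principle
$S\subset h(\partial S)$. Hence both $Y$ and $S$ lie in
$Z=h(B\cup\partial S)$. By Theorem \ref{stolz}, $Z$ is a curve near every point
$p\in\G\setminus B$. In a small neighborhood of $p$ it consists of the plaque
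$P$ and finitely many other branches $Z_j$, which meet $P$ and one another only
at $p$. There $H$ is a union of components of $P\setminus\G$ and of some
punctured branches $Z_j\setminus\{p\}$. The $Z_j$ are not tangent to $\F$,
since they pass through $p$ and differ from $P$.

Let $H'$ be the union of the irreducible components of $H$ that are not tangent
to $\F$. Near $p$ it consists exactly of the punctured branches contained in
$H$, so its closure is analytic at $p$. Thus the compact set $\overline{H'}$ is
a curve outside $B$. The maximum principle gives $H'\subset h(B)=B$. Hence
$H'=\emptyset$, and both assertions follow.
\end{proof}

A \emph{puncture} of a leaf $L$ is an irreducible germ of a curve at a singular
point $a$ which lies in $L\cup\{a\}$. Adding one point to $L$ for each puncture
gives a Riemann surface $\widehat L$ with a nonconstant holomorphic map to $X$.
Since $X$ is Stein, $\widehat L$ is not compact.

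\begin{corollary}\label{holes}
For a graph $\G$, the set $h(\G)\setminus\G$ is the image of a union of
relatively compact components of the surfaces $\widehat L\setminus\G$, where
$L$ runs over the leaves that meet $\G$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{hull} with $B=\emptyset$. An irreducible component of $H$
remains connected when the singular points of $\F$ are removed, so it then lies
in one leaf. It accumulates on $\G$, because $X$ contains no compact curves. By
the lemma, its leaf meets $\G$. Near a nonsingular point $h(\G)$ lies in a
single plaque, and near a singular point it is a finite union of punctures. So
$h(\G)$ lifts to a compact subset of $\bigsqcup\widehat L$ whose part outside
$\G$ is open.
\end{proof}

\subsection{Choice of a graph on a leaf.}

\begin{lemma}\label{graph}
Let $b\in\{1,2\}$, and let $L$ be a leaf with $\operatorname{rank}H_1(L)\ge b$.
There is a connected graph $\G\subset L$ with first Betti number $b$, which
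consists of
\begin{enumerate}
\item at most $b$ disjoint small circles around punctures, and
\item edges whose interior points are free points of $h(\G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the smaller of $b$ and the number of punctures of $L$. Take disjoint
small closed discs $D_1,\dots,D_j\subset\widehat L$ around $j$ punctures. Then
$\operatorname{rank}H_1(\widehat L)\ge b-j$. Indeed, if $j<b$ there are no
other punctures, and $H_1(\widehat L)$ is the quotient of $H_1(L)$ by the
classes of the $\partial D_i$.

Take a connected graph in $L\setminus\bigcup\operatorname{int}D_i$ that
contains the circles $\partial D_i$ and carries $b-j$ independent classes of
$H_1(\widehat L)$. Keep the circles, together with the edges of a spanning tree
of the graph obtained by contracting each circle to a point. Every remaining
edge closes up a cycle, and these cycles generate the image of the graph's
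homology in $H_1(\widehat L)$. Keep $b-j$ of these edges whose cycles are
independent there. The resulting graph $\G$ has Betti number $b$, and the
kernel of $H_1(\G)\to H_1(\widehat L)$ is generated by the circles.

Let $R$ be a relatively compact component of $\widehat L\setminus\G$. The
boundary of the $2$-chain $R$ lies in this kernel, so $R-\sum m_iD_i$ is a
$2$-cycle for some integers $m_i$. On a connected noncompact surface such a
cycle is zero. Hence $R$ is one of the discs. By Corollary \ref{holes}, $h(\G)$
lies in the union of $\G$ and the images of the $D_i$.
\end{proof}

\subsection{A path between two local leaves.}\label{sub:arc}

\begin{lemma}\label{arc}
Let $U=\{\rho<0\}$, where $\rho$ is a smooth strictly plurisubharmonic
exhaustion function of $X$. Let $B\subset U$ be convex and let $\sigma\subset U$
be a graph. Let $e$ be a simple path, composed of arcs, which meets
$B\cup\sigma$ exactly at its two ends. If the ends lie on different leaves
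$\ell_1,\ell_2$ of $\F|_U$, then $e$ contains a free point of
$Y=h(B\cup\sigma\cup e)$.
\end{lemma}

\begin{proof}
By Lemma \ref{hull}, near the interior of $e$ the set $Y$ consists of $e$ and
none, one or both of its two sides in the leaf. We exclude the last two cases.
Note that $e\not\subset U$, since $\ell_1\ne\ell_2$.

If both sides belong to $Y$, then $Y$ is a curve outside $B\cup\sigma$. The
maximum principle for $\rho$ gives $Y\subset U$, a contradiction.

Suppose that exactly one side belongs to $Y$. Choose $c<0$ with $\rho<c$ on
$B\cup\sigma$. By Sard's theorem we may assume that $\{\rho=c\}$ misses
$\Sigma(\F)$ and the corners of $e$, and is transversal to $e$ and to the curve
$H$ of Lemma \ref{hull}. Then $Y\cap\{\rho=c\}$ is a compact real $1$-manifold
with boundary $e\cap\{\rho=c\}$. Each of its components lies on one leaf of
$\F|_U$. Hence $\ell_1$ contains an even number of points of
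$e\cap\{\rho=c\}$.

On the other hand, $e\cap\{\rho\le c\}$ is a union of intervals, each lying on
one leaf of $\F|_U$. The first lies on $\ell_1$, the last lies on $\ell_2$, and
each of these two has one end on $\{\rho=c\}$. Every other interval has both
ends there. So the same number is odd, a contradiction.
\end{proof}

\section{Simultaneous elimination of degeneracies.}\label{sec:sim}

\subsection{Transversality lemma.}

Let $\U\subset\Fol(X)$ and $T\subset\C^d$ be open. A \emph{test map} is a
continuous map $G:\U\times T\to\C^m$ such that $G(\F_A,x)$ is holomorphic in
$(A,x)$ whenever $A$ ranges over a finite-dimensional subspace of $\A$. Its
\emph{total differential} at $(\F,x)$ is the linear map
$$\A\times\C^d\to\C^m,\qquad (A,y)\mapsto\delta_AG(\F,x)+d_xG(\F,x)\,y .$$
The image of this map is a subspace of $\C^m$ and is therefore closed. So it
contains the limits of variations supplied by Lemma \ref{bump}.

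\begin{lemma}\label{sard}
Suppose that the total differential of $G$ at $(\F_0,x_0)$ is surjective. There
are neighborhoods $\U_0$ of $\F_0$ and $T_0$ of $x_0$ such that each of the
following holds for all $\F$ in an open dense subset of $\U_0$:
\begin{enumerate}
\item $0$ is a regular value of $G(\F,\cdot)$ on $T_0$;
\item $G(\F,T_0)$ misses $\{0\}\times Z$, where $m>d$ and $Z\subset\C^{m-d}$ is
a given closed set of measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential is surjective already on $\A_0\times\C^d$ for some
finite-dimensional $\A_0\subset\A$. By Cauchy's formula this remains true for
$\F$ in a neighborhood $\U_0$ and $x$ in a closed ball $\overline{T_0}$. Both
conditions, imposed on $\overline{T_0}$, are open in $\F$.

Fix $\F\in\U_0$. The map $(A,x)\mapsto G(\F_A,x)$ is a submersion for small
$A\in\A_0$ and $x$ near $\overline{T_0}$. Its zero set is a manifold, and $\F_A$
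satisfies condition 1 whenever $A$ is a regular value of the projection of this
manifold to $\A_0$. For condition 2, the first $d$ components vanish on a
manifold of dimension $\dim\A_0$, on which the other components form a
submersion. The preimage of $Z$ has measure zero in this manifold, hence so
does its projection to $\A_0$. In both cases almost every small $A$ is good,
which proves density.
\end{proof}

\begin{note}\label{countable}
We globalize the lemma as follows. Fix an abstract finite graph $\G$, and
consider some set of pairs $(\F,\varphi)$, where $\varphi$ maps $\G$
continuously into a leaf of $\F$. Suppose that each pair $(\F_0,\varphi_0)$ of
the set is given a test map, built from the holonomies along the edges, to
which Lemma \ref{sard} applies. For a nearby pair $(\F,\varphi)$ the edges pass
through the same chains of flow-boxes. After sliding the vertices along plaques
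to the transversal sections, we may thus describe $(\F,\varphi)$ by the same
test map, with $\F\in\U_0$ and $x\in T_0$.

The space $\Fol(X)\times C(\G,X)$ has a countable base. Hence
\emph{countably many test maps describe all pairs of the set}. Each of them
excludes a nowhere dense set of foliations. A generic foliation therefore
satisfies the conclusion of Lemma \ref{sard} for all these maps at once.
\end{note}

\subsection{Counting vertices and edges.}

\begin{pr}\label{count}
A generic foliation has no leaves with $\operatorname{rank}H_1\ge2$, and at
most countably many leaves with $\operatorname{rank}H_1=1$.
\end{pr}

\begin{proof}
By Lemma \ref{singular} we may consider only foliations whose singular points
are hyperbolic. Let $\F_0$ be such a foliation, and let $\G$ be a graph given
by Lemma \ref{graph}. If it has $V$ vertices and $E$ edges, then $E-V=b-1$. At
each vertex $u$ take a transversal section with a coordinate $x_u\in\C^{n-1}$
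that vanishes at $u$. For an edge $e$ from $u$ to $w$ put
$$G_e(\F,x)=\D_e^{\F}(x_u)-x_w .$$
This defines a test map $G=(G_e)$, with $d=(n-1)V$ and $m=(n-1)E$.

Its total differential at $(\F_0,0)$ is surjective. Indeed, let $e$ be an edge
not on the circles. By Lemma \ref{bump} with $Y=h(\G)$, the image contains
every vector whose only nonzero component is that of $e$. It remains to obtain
the components that belong to the circles. On one circle, the derivative of its
equations with respect to its own variables $x_u$ is a square matrix. A vector
in the kernel would give a fixed vector of the linearized holonomy around the
circle. This holonomy is hyperbolic (Fact \ref{separatrix}), so the matrix is
invertible. Different circles have no common vertices, and surjectivity follows.

Apply Lemma \ref{sard}(1) and Note \ref{countable} to each of the countably
many combinatorial types of graphs. We obtain a countable list of test maps.
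For a generic $\F$, each of those defined at $\F$ has $0$ as a regular value,
and each graph given by Lemma \ref{graph} yields a zero of one of them, with
the points $x_u$ on the leaf of the graph.

If $b=2$, then $m>d$ and there are no zeros. If $b=1$, then $m=d$ and the zeros
are isolated. So there are countably many zeros in all, and they account for
all leaves with $\operatorname{rank}H_1=1$.
\end{proof}

The fundamental group of a noncompact surface is free. Hence the leaves of a
generic foliation are discs and cylinders. A cylinder $L$ has at most one
puncture, since each puncture adds one to the rank of $H_1(L)$. If it has a
puncture, a small circle around it generates $\pi_1(L)$. If it has none, fix a
simple real-analytic loop that generates $\pi_1(L)$. By Corollary \ref{holes},
any finite union of the loops so fixed is convex.

\subsection{Elimination of non-hyperbolic cycles.}\label{sub:cycles}

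\begin{pr}\label{cycles}
All complex cycles of a generic foliation are hyperbolic.
\end{pr}

\begin{proof}
Let $\gamma$ be a convex simple real-analytic loop on a leaf of $\F_0$, and let
$\D$ be its holonomy. The test map
$$G(\F,x)=\bigl(\D^{\F}(x)-x,\ d_x\D^{\F}\bigr)$$
has surjective total differential by Lemma \ref{bump} with $Y=\gamma$. Let $Z$
be the set of matrices with an eigenvalue of modulus one. By Lemma
\ref{sard}(2) and Note \ref{countable}, all such loops of a generic foliation
are hyperbolic. Every cycle is a nonzero power of such a loop or of a circle
around a puncture. The latter is hyperbolic by Fact \ref{separatrix}.
\end{proof}

\subsection{Elimination of tangencies of invariant manifolds.}
\label{sub:manifolds}

A \emph{core} is a singular point or one of the loops fixed after Proposition
\ref{count}. Distinct cores are disjoint. A finite union of cores is convex,
since adding a point to a convex set preserves convexity. The \emph{local
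manifolds} of a singular point are its local strongly invariant manifolds and
its separatrices. Those of a loop are its local stable and unstable manifolds
and their intersection, which is an annulus on the leaf. Their properties are
listed in Fact \ref{stable}. The stable and unstable manifolds of a circle
around a puncture need no separate treatment, since they are open pieces of
strongly invariant manifolds (Fact \ref{separatrix}).

Let $W_1,W_2$ be local manifolds. A leafwise path from $W_1$ to $W_2$ is
\emph{transversal} if holonomy along it carries $W_1$ to a germ transversal to
$W_2$. This property is preserved when the path is deformed along its leaf with
its ends in $W_1$ and $W_2$. The global invariant manifolds are transversal, in
all their branches, exactly when all such paths are transversal.

\begin{te}\label{local}
For a generic foliation every tangency is local. That is, if a path from $W_1$
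to $W_2$ is not transversal, then $W_1$ and $W_2$ have the same core, and the
path can be deformed as above into $W_1\cap W_2$, arbitrarily close to the
core.
\end{te}

\begin{proof}
\emph{Step 1: the generic condition.} A local manifold continues to a family
$W(\F)$ over an open set of foliations. The pairs (foliation, core) form a
space with a countable base. So we can fix countably many such families that
represent the germs of all local manifolds along their cores.

Take two of the families, and a leafwise path $\alpha$ from $W_1(\F_0)$ to
$W_2(\F_0)$. Let $m_i(\F,x_i)$ parametrize the traces of $W_i(\F)$ on
transversal sections at the ends of $\alpha$. Put
$$G(\F,x_1,x_2)=\D^{\F}_\alpha\bigl(m_1(\F,x_1)\bigr)-m_2(\F,x_2).$$
A zero of $G(\F,\cdot)$ is regular exactly when the corresponding path is
transversal. Call $\alpha$ \emph{controllable} if the total differential of $G$
at the zero given by $\alpha$ is surjective. By Lemma \ref{sard}(1) and Note
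\ref{countable}, for a generic foliation all controllable paths are
transversal. Fix such a foliation $\F$, satisfying also Lemma \ref{singular}
and Propositions \ref{count} and \ref{cycles}.

\smallskip
\emph{Step 2: a transversal path.} Let $W_1,W_2$ have cores $C_1,C_2$, and put
$C=C_1\cup C_2$. By Fact \ref{stein}, $C$ has arbitrarily small neighborhoods
$U$ as in Lemma \ref{arc}. We take $U$ so small that each $W_i\cap U$ is closed
in $U$, and that no component of $U$ meets two distinct cores $C_1$ and $C_2$.
For $i=1,2$ take a ray in $W_i$ that tends to $C_i$. Its tail lies on a leaf
$\ell_i\subset W_i$ of $\F|_U$. We claim:

\begin{quote}
\emph{If $\ell_1\ne\ell_2$ lie on the same leaf $L$ of $\F$, and
$L\cap C\subset\ell_2$, then some path from $\ell_1$ to $\ell_2$ is
transversal.}
\end{quote}

Join $\ell_1$ to $\ell_2$ by an arc $\alpha_0\subset L$. It can be taken
disjoint from $C$: if necessary, stop it just before it first reaches
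$L\cap C$. Choose a convex neighborhood $B\subset U$ of $C$ disjoint from
$\alpha_0$. Choose $q_i\in\ell_i$ so close to $C_i$ that the variation of $W_i$
at $q_i$ is $O(\sup_B|A|)$, as in Fact \ref{stable}. Join $q_i$ to the
corresponding end of $\alpha_0$ by a path $\sigma_i\subset\ell_i$ composed of
arcs. Let $e$ be a subarc of $\alpha_0$ that goes from $\sigma_1$ to $\sigma_2$
and meets them only at its ends.

By Lemma \ref{arc}, $e$ contains a free point $p$ of
$h(B\cup\sigma_1\cup\sigma_2\cup e)$. Let $\alpha$ go from $q_1$ to $q_2$ along
$\sigma_1$, $e$ and $\sigma_2$. It crosses $p$ once. The sequence $A_k$ of Lemma
\ref{bump} tends to zero uniformly on $B$, so the variations of $m_1$ and $m_2$
tend to zero. The variation of $\D_\alpha$ tends to any prescribed vector. Thus
$\alpha$ is controllable, hence transversal. The claim is proved.

\smallskip
\emph{Step 3: conclusion.} Let $\alpha$ be a non-transversal path from $W_1$ to
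$W_2$ on a leaf $L$. Then $\dim W_i<n$. Prolong the ends of $\alpha$ along rays
in $W_i$ that tend to the cores.

Suppose that $L$ is a disc. It then contains no core, and no path from $\ell_1$
to $\ell_2$ is transversal, because each is a deformation of $\alpha$. By the
claim $\ell_1=\ell_2$. So the cores coincide, and $\alpha$ deforms into
$\ell_1\subset W_1\cap W_2\cap U$.

Suppose that $L$ is a cylinder. Let $W_0$ be the separatrix at its puncture,
or, if there is no puncture, the annulus around its core loop. Let $C_0$ be the
core of $W_0$. Since $\dim W_0=1$ and $\dim W_i<n$, no path from $W_i$ to $W_0$
is transversal. Apply the claim to the pair $(W_i,W_0)$, for $i=1,2$. It shows
that $C_i=C_0$, and that $\ell_i$ is the leaf $\ell_0$ of $\F|_U$ which contains
the nonsingular part of $W_0$ near $C_0$. This leaf contains a generator of
$\pi_1(L)$. Hence $\alpha$ deforms into
$\ell_0\subset W_1\cap W_2\cap U$.
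\end{proof}

\subsection{Proofs of the main theorems.}

\begin{proof}[Proof of Theorem \ref{main1}]
A leaf is a noncompact orientable surface. It is a disc if $H_1$ has rank $0$,
and a cylinder if $H_1$ has rank $1$. So the theorem is Proposition
\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main3}]
Conditions 1 and 2 of Definition \ref{KS} are Lemma \ref{singular} and
Proposition \ref{cycles}. By Theorem \ref{local}, invariant manifolds with
different cores are transversal, and those with the same core have only the
tangencies present between the local manifolds. This gives conditions 3 and 4.
In particular the stable and unstable manifolds of one cycle are transversal,
since they are so locally. In Theorem \ref{main3} the local manifolds have no
common nonsingular point, so there are no tangencies at all.
\end{proof}

\section{Appendix}

\subsection{Stein manifolds.}

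Besides Cartan's Theorems A and B, we use the following results from
\cite[Chapter 5]{Ho}.

\begin{fact}\label{stein}
Let $N$ be a neighborhood of a convex set $Y\subset X$. There is a smooth
strictly plurisubharmonic exhaustion function $\rho$ with
$Y\subset\{\rho<0\}$ and $\{\rho\le0\}\subset N$. The sets $\{\rho<c\}$ are
Stein, and the sets $\{\rho\le c\}$ are convex. A section of a holomorphic
vector bundle on $X$ that is holomorphic near $\{\rho\le c\}$ is a uniform
limit on this set of global holomorphic sections.
\end{fact}

\subsection{Complex foliations.}\label{foliations}

A \emph{complex cycle} is a nontrivial free homotopy class of loops on a leaf.
It is \emph{hyperbolic} if its multipliers, the eigenvalues of the linearized
holonomy, lie off the unit circle. Its stable and unstable manifolds are formed
by the leaves through the stable and unstable manifolds of the holonomy.

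A singular point is \emph{hyperbolic} if the eigenvalues
$\lambda_1,\dots,\lambda_n$ of the linear part $J$ of a generator $v$ are
nonzero and have pairwise nonreal ratios. Its local \emph{strongly invariant
manifolds} are the local stable manifolds of the real flows of $cv$, for those
$c\in\C$ with all $\operatorname{Re}c\lambda_j\ne0$. Thus each is tangent to
the eigenvectors whose eigenvalues lie on one side of a real line. The global
manifolds are formed by the leaves that meet the local ones. A
\emph{separatrix} is an irreducible germ of an invariant curve at the singular
point.

\begin{fact}\label{separatrix}
A hyperbolic singular point has exactly one separatrix tangent to each
eigenvector, and no others. A small circle on the $k$-th separatrix has
multipliers $\exp(2\pi i\lambda_j/\lambda_k)$, $j\ne k$, and so is hyperbolic.
Its stable and unstable manifolds are open pieces of two strongly invariant
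manifolds, which intersect transversally along the separatrix.
\end{fact}

\begin{proof}
This is classical; we recall the argument. Let
$\varphi(s)=\varphi_ms^m+\cdots$ be an injective parametrization of a
separatrix. In the identity $v(\varphi)=\psi(s)\varphi'$ the function $\psi$
has a simple zero, so we may take $\psi=cs$. The lowest terms show that
$\varphi_m$ is an eigenvector, with $mc=\lambda_k$ for some $k$. For $l>m$ the
matrix $lc-J$ is invertible, so $\varphi_m$ determines all the other
coefficients. Hence $\varphi(\zeta s)=\varphi(s)$ when $\zeta^m=1$. Thus $m=1$,
and the separatrix is unique.

A circle $|s|=\mathrm{const}$ is a periodic orbit with period
$2\pi i/\lambda_k$. The derivative of the period map has eigenvalues $1$ and
the multipliers. It tends to $\exp(2\pi iJ/\lambda_k)$ as the circle shrinks,
which gives the formula.

Let $M^\pm$ be the strongly invariant manifold corresponding to $\lambda_k$ and
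to the $\lambda_j$ with $\pm\operatorname{Im}(\lambda_j/\lambda_k)>0$. These
two manifolds meet transversally in a separatrix tangent to the $k$-th
eigenvector. By the formula, applied inside $M^\pm$, the holonomy contracts the
trace of $M^+$ and expands that of $M^-$.
\end{proof}

The next statement is the Hadamard--Perron theorem with parameters, see
\cite[\S7]{IY}, \cite{C86} and \cite{Hu}. It is applied to the holonomy of a
loop, or to the time-one map of $cv$; in the second case the generator depends
continuously on the foliation by Lemma \ref{generators}. Separatrices and
annuli are covered as transversal intersections of two such manifolds.

\begin{fact}\label{stable}
Let $C$ be a hyperbolic singular point or a hyperbolic simple loop. A local
manifold $W$ of $C$ is a closed complex submanifold of a neighborhood of $C$,
tangent to $\F$. Each nonsingular point of $W$ is the origin of a leafwise ray
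in $W$ that tends to $C$. The germ of $W$ along $C$ is determined by its choice
of eigenvalues. It persists for nearby foliations, continuously in the
foliation and holomorphically in parameters.

This persistence is local. Given a compact neighborhood $B$ of $C$, there is a
smaller neighborhood in which $W(\F_A)$ is defined, holomorphic in $A$ and
uniformly close to $W$, as soon as $\sup_B|A|$ is small. By Cauchy's estimate,
the variation of $W$ in this smaller neighborhood is $O(\sup_B|A|)$.
\end{fact}

\subsection{The space of foliations.}\label{topology}

A basic neighborhood of $\F$ consists of the foliations that are nonsingular on
a compact set $K\subset X\setminus\Sigma(\F)$ and whose tangent lines are
$\eps$-close to those of $\F$ on $K$. This is the topology of \cite{F13}. It
has a countable base. Indeed, it is generated by the conditions ``the foliation
is nonsingular on $K$ and its tangent lines over $K$ lie in $O$'', where $K$
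runs over countably many closed coordinate balls and $O$ over a countable base
of the projectivized tangent bundle.

For completeness we prove Chaperon's result on singular points \cite{C04} in
this topology.

\begin{lemma}\label{generators}
If $\F_k\to\F$, then near any point of $X$ one can choose generators $v_k$ and
$v$ with $v_k\to v$ uniformly.
\end{lemma}

\begin{proof}
Choose a polydisc $D'\times D\subset\C^{n-1}\times\C$ around the point such
that the component $v^1$ has no zeros on $\overline{D'}\times\partial D$. The
same then holds for $v_k^1$ when $k$ is large. After multiplying the generators
by units, $v^1$ and $v^1_k$ are Weierstrass polynomials with roots in $D$.

Since $\Sigma(\F)$ has codimension at least $2$, the discs
$\{x'\}\times\overline D$ miss it for an open set of $x'$. On these discs the
roots of $v^1_k$ converge to those of $v^1$, with multiplicities, by Hurwitz's
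theorem. The coefficients of the polynomials are bounded, so $v^1_k\to v^1$
locally uniformly by Vitali's theorem. The ratios $v^j_k/v^1_k$ converge on
$D'\times\partial D$. Hence $v_k\to v$ there, and by the maximum principle also
inside, locally uniformly.
\end{proof}

\begin{lemma}\label{singular}
All singular points of a generic foliation are hyperbolic.
\end{lemma}

\begin{proof}
Fix a compact set $K\subset X$. Non-hyperbolic linear parts form a closed set
of matrices of measure zero. By Lemma \ref{generators}, the set of foliations
whose singular points in $K$ are all hyperbolic is open.

To see that it is dense, regard the local generators of $\F$ as a section $v$
of $TX\otimes\Lambda$, for a line bundle $\Lambda$. By Cartan's theorems, some
finite-dimensional space of global sections $w$ realizes all $1$-jets at all
points near $K$. In local charts the map
$(w,x)\mapsto\bigl((v+w)(x),\,d_x(v+w)\bigr)$ is then a submersion. As in the
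proof of Lemma \ref{sard}(2), for almost every $w$ all zeros of $v+w$ in $K$
are hyperbolic. After local division by the common factor of its components,
$v+w$ defines a foliation, which tends to $\F$ as $w\to0$. It remains to
exhaust $X$ by countably many sets $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} L. Arosio, F. L\'arusson, \emph{Dynamics of generic automorphisms
of Stein manifolds with the density property}, arXiv:2303.05002.

\bibitem{Bu} G. T. Buzzard, \emph{Kupka--Smale theorem for automorphisms of
$\C^n$}, Duke Math. J. \textbf{93} (1998), 487--503.

\bibitem{C86} M. Chaperon, \emph{$C^k$-conjugacy of holomorphic flows near a
singularity}, Publ. Math. IH\'ES \textbf{64} (1986), 143--183.

\bibitem{C04} M. Chaperon, \emph{Generic complex flows}, in: Complex Geometry
II: Contemporary Aspects of Mathematics and Physics, Hermann, Paris, 2004,
71--79.

\bibitem{DS} T.-C. Dinh, N. Sibony, \emph{Some open problems on holomorphic
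foliation theory}, arXiv:1807.05640.

\bibitem{F06} T. S. Firsova, \emph{Topology of analytic foliations in $\C^2$.
The Kupka--Smale property}, Proc. Steklov Inst. Math. \textbf{254} (2006),
152--168.

\bibitem{F13} T. Firsova, \emph{Structure of leaves and the complex
Kupka--Smale property}, Ann. Inst. Fourier \textbf{63} (2013), 1849--1879;
arXiv:1105.2019.

\bibitem{FFW} J. E. Forn\ae ss, F. Forstneri\v c, E. F. Wold, \emph{Holomorphic
approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan},
arXiv:1802.03924.

\bibitem{GK} T. I. Golenishcheva-Kutuzova, \emph{A generic analytic foliation
in $\C^2$ has infinitely many cylindrical leaves}, Proc. Steklov Inst. Math.
\textbf{254} (2006), 180--183.

\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in
Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Hu} J. H. Hubbard, \emph{Parametrizing unstable and very unstable
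manifolds}, Moscow Math. J. \textbf{5} (2005), 105--124.

\bibitem{IY} Yu. Ilyashenko, S. Yakovenko, \emph{Lectures on Analytic
Differential Equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem{LP} I. G. Petrovskii, E. M. Landis, \emph{On the number of limit
cycles of the equation $dy/dx=P(x,y)/Q(x,y)$, where $P$ and $Q$ are polynomials
of the second degree}, Mat. Sbornik \textbf{37(79)} (1955).

\bibitem{St} G. Stolzenberg, \emph{Uniform approximation on smooth curves},
Acta Math. \textbf{115} (1966), 185--198.

\bibitem{We} J. Wermer, \emph{The hull of a curve in $\C^n$}, Ann. of Math.
\textbf{68} (1958), 550--561.

\end{thebibliography}

\end{document}
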